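\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Sk}{\mathcal{S}^*(k)}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\R}{\mathcal{R}}
\newcommand{\hG}{\widehat{G}}

\title{The Maximum Size of Prime Critically Frustrated Signed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The frustration index of a signed graph is the least number of edges meeting all its negative cycles. A signed graph is critically $k$-frustrated if this index equals $k$ and drops whenever an edge is deleted. It is prime if, in addition, it is irreducible and any two of its negative cycles share an edge. Z.~Wang recently proved that a prime critically $k$-frustrated signed graph has at most $4k^2-2k-3$ edges. We show that the maximum is exactly $3k^2-3k$ for every $k\geq 2$, and that $2^{\Theta(k^2)}$ graphs attain it. Dually, the largest $k$-irreducible triangulations of the projective plane have $k^2-k+1$ vertices. The upper bound follows from a more general one: a critically $k$-frustrated signed graph with no odd-$K_5$ minor has at most $2k(k-1)$ vertices of odd degree. Without the assumption on minors we obtain the bound $8k^3$.
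\end{abstract}

\section{Introduction}

Graphs in this paper are finite, may have loops and parallel edges, and have no isolated vertices. A \textit{signed graph} $(G,\sigma)$ consists of a graph $G$ and a \textit{signature} $\sigma:E(G)\to\{+,-\}$. The sign of a cycle, or of a closed walk, is the product of the signs of its edges. For a vertex set $X$ we write $\partial(X)$ for the set of edges with exactly one end in $X$, and we put $d(X)=|\partial(X)|$. The degree of a vertex $v$ is denoted by $\deg(v)$.

To \textit{switch} at $X$ is to change the sign of every edge of $\partial(X)$. The \textit{frustration index} $l(G,\sigma)$ is the least number of negative edges that can be reached by switching, and a signature reaching it is \textit{minimum}. Equivalently, $l(G,\sigma)$ is the least size of an edge set meeting every negative cycle. Cappello and Steffen \cite{CS} began the study of the minimal signed graphs of a given index.

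\begin{definition}
A signed graph of frustration index $k$ is \textit{critically $k$-frustrated} if deleting any one edge leaves a signed graph of frustration index $k-1$.
\end{definition}

They observed that a signed graph of index $k$ is critically $k$-frustrated exactly when each edge is negative in some minimum signature.

Criticality is preserved by \textit{subdivision}. This operation replaces $t$ parallel edges of one sign between $x$ and $y$ by $t$ edges of that sign from $x$ to a new vertex and $t$ positive edges from the new vertex to $y$. A signed graph that does not arise in this way is \textit{irreducible}.

\begin{definition}
A critically $k$-frustrated signed graph is \textit{prime} if it is irreducible and any two of its negative cycles have a common edge. The family of these signed graphs, up to isomorphism and switching, is denoted by $\Sk$.
\end{definition}

Cappello, Naserasr, Steffen and Wang \cite{CNSW} conjectured that $\Sk$ is finite, and showed that $\mathcal{S}^*(3)$ has two members. Z.~Wang proved the conjecture first for $k=4,5$ \cite{W45} and then for all $k$, in the following quantitative form.

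\begin{theorem}\label{wang}
(Wang \cite{Wfin}) If $k\geq 3$ and $(G,\sigma)\in\Sk$, then
\[
2k^2-k\leq |E(G)|\leq 4k^2-2k-3.
\]
\end{theorem}

The same problem has been studied in dual form. A triangulation of a surface is \textit{$k$-irreducible} if its shortest non-contractible cycles have length $k$ and cover all its edges. Delecroix, Fontaine and de Mesmay \cite{DFM} proved that on the projective plane such a triangulation has at most $2k(2k-1)/3$ vertices, which corresponds to the upper bound of Theorem \ref{wang}. Both papers reduce to a minor-minimal graph of representativity $k$, whose size is known exactly. As is pointed out in \cite{DFM}, there is a loss in returning from that graph to the original one.

Our main result determines the maximum for every $k$.

\begin{theorem}\label{main}
For every $k\geq 2$,
\[
\max\{|E(G)|:(G,\sigma)\in\Sk\}=3k^2-3k.
\]
Moreover, both $|\Sk|$ and the number of members attaining the maximum are $2^{\Theta(k^2)}$.
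\end{theorem}

The upper bound needs much less than primality. A \textit{minor} of a signed graph is obtained by switching, deleting edges and vertices, and contracting positive non-loop edges, and \textit{odd-$K_5$} is $K_5$ with all edges negative. A \textit{double packing} of a signed graph of index $k$ is a list of $2k$ negative cycles, repetitions allowed, such that no edge lies in more than two of them.

\begin{theorem}\label{packed}
Let $(G,\sigma)$ be critically $k$-frustrated. Suppose that it has no odd-$K_5$ minor or, more generally, that it has a double packing. Then the following hold.
\begin{enumerate}
\item $(G,\sigma)$ is obtained by identifying vertices of a critically $k$-frustrated signed graph $(H,\sigma)$ with
\[
\sum_{v\in V(H),\ \deg(v)\geq 3}\deg(v)\,(\deg(v)-1)\leq 12k(k-1).
\]
\item $G$ has at most $2k(k-1)$ vertices of odd degree.
\end{enumerate}
\end{theorem}

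Both bounds are attained by the extremal graphs of Theorem \ref{main}. The total number of vertices cannot be bounded in Theorem \ref{packed}, even for irreducible graphs. Indeed, in refuting another conjecture of \cite{CNSW}, Wang \cite{Wres} constructed for each $k\geq4$ infinitely many irreducible critically $k$-frustrated signed graphs with a double packing.

\begin{corollary}\label{triang}
For every $k\geq 3$, the maximum number of vertices of a $k$-irreducible triangulation of the projective plane is $k^2-k+1$.
\end{corollary}

We do not know whether Theorem \ref{packed} holds for all critically $k$-frustrated signed graphs. In that generality we prove a weaker bound by a different method.

\begin{theorem}\label{general}
Every critically $k$-frustrated signed graph has at most $8k^3$ vertices of odd degree.
\end{theorem}

Section 2 collects the known results that we use and restates criticality in terms of cuts. All four results are proved in Section 3.

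\section{Preliminaries}

A closed curve in the projective plane $\RP$ is \textit{essential} if it is not contractible. Any two essential closed curves intersect. We call a signed graph \textit{projective} if it has an embedding in $\RP$ in which the negative cycles are exactly the essential ones. In such an embedding the negative closed walks are also exactly the essential ones.

\begin{theorem}\label{structure}
(Cappello--Steffen \cite{CS}) Let $k\geq 2$ and $(G,\sigma)\in\Sk$, with $\sigma$ minimum. Then $G$ is cubic, $(G,\sigma)$ is projective, and the positive edges form a connected spanning planar subgraph. If $k\geq 3$, then $G$ is cyclically $4$-edge-connected, and in particular $3$-edge-connected.
\end{theorem}

Conversely, a cubic projective critically $k$-frustrated signed graph is prime. Two negative cycles share a vertex, and hence an edge; and a subdivision would create a vertex of even degree.

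\begin{theorem}\label{GG}
(Geelen--Guenin \cite{GG}) If $(G,\sigma)$ has no odd-$K_5$ minor and all its degrees are even, then it contains $l(G,\sigma)$ edge-disjoint negative cycles.
\end{theorem}

For projective signed graphs, which suffice for Theorem \ref{main}, this is an earlier theorem of Lins \cite{Lins}.

\begin{lemma}\label{double}
A projective signed graph has no odd-$K_5$ minor. A signed graph with no odd-$K_5$ minor has a double packing.
\end{lemma}
\begin{proof}
Minors of projective signed graphs are projective. Suppose that odd-$K_5$ were projective. It is connected and has an essential cycle, so its faces are disks, and by Euler's formula there are six of them. Each facial walk is positive, so it has even length, and this length is at least $4$. This requires $12$ edges, but $K_5$ has $10$.

For the second statement, replace every edge by two parallel edges of its sign. This doubles the frustration index and creates no odd-$K_5$ minor, so Theorem \ref{GG} applies.
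\end{proof}

Suppose that $(G,\sigma)$ has exactly $k$ negative edges $e_1,\ldots,e_k$. The \textit{opened graph} $\hG$ is the unsigned graph obtained by deleting each $e_i$, attaching a new leaf $x_i$ to one of its ends, and attaching a new leaf $y_i$ to the other. The vertices of $G$ keep their degrees. The elements of $\R=\{x_1,\ldots,x_k,y_1,\ldots,y_k\}$ are the \textit{terminals}.

From now on $\partial$ and $d$ refer to $\hG$. A set $X\subseteq V(\hG)$ is \textit{transversal} if it contains exactly one of $x_i,y_i$ for each $i$. If also $d(X)=k$, then $X$ and $\partial(X)$ are called \textit{tight}. The complement of a tight set is tight.

\begin{lemma}\label{open}
A signed graph $(G,\sigma)$ with exactly $k$ negative edges is critically $k$-frustrated if and only if $d(X)\geq k$ for every transversal set $X$ and every edge of $\hG$ lies in a tight cut.
\end{lemma}
\begin{proof}
Switch at a set $U\subseteq V(G)$, and consider the transversal sets $X$ with $X\cap V(G)=U$. A positive edge becomes negative exactly when it lies in $\partial(X)$. If $e_i$ stays negative, then exactly one of its two pendant edges lies in $\partial(X)$, and the choice between $x_i\in X$ and $y_i\in X$ decides which. If $e_i$ becomes positive, then one choice puts neither pendant edge in $\partial(X)$ and the other puts both.

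Hence the least value of $d(X)$ for the given $U$ is the number of negative edges after switching, and $l(G,\sigma)$ is the least value of $d(X)$ over all transversal sets. When this value is $k$, an edge of $\hG$ lies in a tight cut exactly when the corresponding edge of $G$ is negative in some minimum signature.
\end{proof}

In particular, $\hG$ has no loops when $(G,\sigma)$ is critically $k$-frustrated.

\section{Size of critically frustrated signed graphs}

\subsection{Double packings and strands}

In this subsection and the next, $(G,\sigma)$ is critically $k$-frustrated and $\sigma$ is minimum.

\begin{definition}
A \textit{strand system} is a list of $2k$ walks in $\hG$, called \textit{strands}, such that two of them join $x_i$ to $y_i$ for each $i$, and each edge is traversed at most twice in total. The two strands joining $x_i$ to $y_i$ are \textit{twins}.
\end{definition}

A double packing gives a strand system. Each of its $2k$ cycles contains a negative edge, and each of the $k$ negative edges is used at most twice. So each cycle contains exactly one $e_i$, and each $e_i$ lies in exactly two cycles, which open into two paths from $x_i$ to $y_i$.

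Strands take the place of the curves of the medial graph in \cite{DFM,Wfin}, but they lie in the graph itself and no minor is taken. The count that proves (1) below is the usual complementary slackness argument; compare \cite[Lemma 4.5]{Wres}.

\begin{lemma}\label{strands}
Every strand system has the following properties.
\begin{enumerate}
\item Each strand crosses each tight cut exactly once.
\item Each strand is a path, and each edge of $\hG$ lies on exactly two strands.
\item If $u,v,w$ are distinct common vertices of strands $P$ and $Q$, and $v$ lies between $u$ and $w$ on $P$, then $v$ lies between $u$ and $w$ on $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
A tight cut separates the ends of all $2k$ strands, and its edges can be traversed at most $2k$ times in total. This proves (1), and shows that each edge of the cut is traversed twice. By Lemma \ref{open}, every edge lies in a tight cut. A nontrivial closed subwalk of a strand would cross a tight cut at least twice, so (2) follows.

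If (3) fails, we may assume that $u$ lies between $v$ and $w$ on $Q$. Take a tight cut containing an edge of $P$ between $u$ and $v$. By (1) it separates $u$ from both $v$ and $w$. Then $Q$ crosses it twice, a contradiction.
\end{proof}

Let $v\in V(G)$ lie on a strand $P$. The two components of $P-v$ are the \textit{halves} of $P$ at $v$. For two strands $P,Q$ through $v$, define
\[
\mu_v(P,Q)=2-\big|\{(A,B): A \text{ a half of } P,\ B\text{ a half of } Q,\ A\cap B\neq\emptyset\}\big|,
\]
where all halves are taken at $v$. The \textit{charge} $\mu(v)$ is the sum of $\mu_v(P,Q)$ over all unordered pairs of strands through $v$. Charging vertices to pairs of paths in this way is in the spirit of the branching events of Coppersmith and Elkin \cite{CE}.

\begin{lemma}\label{total}
Every $\mu_v(P,Q)$ is nonnegative, and $\sum_{v\in V(G)}\mu(v)\leq 4k(k-1)$.
\end{lemma}
\begin{proof}
By Lemma \ref{strands}(3), a half of $P$ meets at most one half of $Q$. So $\mu_v(P,Q)$ is the number of halves of $P$ at $v$ that avoid $Q$. In other words, the pair $\{P,Q\}$ gives one unit to its first common vertex along $P$ and one unit to its last, provided that these exist and are not terminals. It gives nothing to any other vertex. Twins therefore give nothing at all, and the total is at most
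\[
2\left(\binom{2k}{2}-k\right)=4k(k-1).\qedhere
\]
\end{proof}

\subsection{The charge of a vertex}

Fix a strand system. The \textit{link} of $v\in V(G)$ is the multigraph whose nodes are the edges of $\hG$ at $v$, and in which each strand through $v$ joins the two edges that it uses there. By Lemma \ref{strands}(2), the link is loopless and $2$-regular. We say that $(G,\sigma)$ is \textit{unsplittable} if it has a strand system and, in every strand system, every link is connected. Note that the link of a vertex of degree three is always a triangle.

The next proposition is the main step.

\begin{proposition}\label{local}
Let $(G,\sigma)$ be unsplittable and let $v\in V(G)$ have degree $r\geq 3$. Then $\mu(v)\geq r(r-1)/3$ in every strand system.
\end{proposition}
\begin{proof}
The link of $v$ is a cycle. Number the edges at $v$ as $f_1,\ldots,f_r$ and the strands through $v$ as $P_1,\ldots,P_r$, so that $P_i$ uses $f_i$ and $f_{i+1}$, with indices modulo $r$. Let $P_i^-$ be the half of $P_i$ reached through $f_i$, and let $P_i^+$ be the half reached through $f_{i+1}$.

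\begin{claim}\label{samesign}
If $i\neq j$, then $P_i^+\cap P_j^+=\emptyset$ and $P_i^-\cap P_j^-=\emptyset$.
\end{claim}
\begin{proof}
Suppose that $i<j$ and $u\in P_i^+\cap P_j^+$. Exchange the subpaths of $P_i$ and $P_j$ between $v$ and $u$. This changes neither the ends of the walks nor the number of times an edge is traversed, so we obtain another strand system. In the link of $v$, the pairs $f_if_{i+1}$ and $f_jf_{j+1}$ are replaced by $f_if_{j+1}$ and $f_jf_{i+1}$. Now nothing joins $\{f_{i+1},\ldots,f_j\}$ to the other nodes, although $(G,\sigma)$ is unsplittable. This is a contradiction. The second statement follows by reversing the cyclic order.
\end{proof}

\begin{claim}\label{triple}
Any three strands $P,Q,S$ through $v$ satisfy
\[
\mu_v(P,Q)+\mu_v(Q,S)+\mu_v(S,P)\geq 2.
\]
\end{claim}
\begin{proof}
Arrange the six halves in the cyclic order
\[
P^+,\ Q^-,\ S^+,\ P^-,\ Q^+,\ S^-.
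\]
Halves three steps apart belong to the same strand, and so are disjoint. Halves two steps apart are disjoint by Claim \ref{samesign}. Thus the sum in the claim counts how many of the six consecutive pairs are disjoint.

Suppose that at most one is. Then there are five consecutive halves $A_1,\ldots,A_5$ such that $A_i$ meets $A_{i+1}$ for $1\leq i\leq 4$. Choose $p\in A_2\cap A_3$ and $q\in A_3\cap A_4$. After reversing the numbering if necessary, we may assume that $p$ comes before $q$ when $A_3$ is traversed away from $v$.

By Lemma \ref{open}, there is a tight set $X$ containing $v$ whose cut contains the edge through which $A_2$ is reached. We now apply Lemma \ref{strands}(1) to each of the three strands. First, all of $A_2$ lies outside $X$. Hence $p\notin X$, and $A_1$ has a vertex outside $X$. Second, the strand of $A_3$ leaves $X$ between $v$ and $p$ and cannot return. Hence $q\notin X$, so $A_4$ has a vertex outside $X$. But $A_1$ and $A_4$ are the two halves of the third strand, and $v\in X$. That strand crosses $\partial(X)$ twice, a contradiction.
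\end{proof}

Sum Claim \ref{triple} over all triples of strands through $v$. Each pair lies in $r-2$ triples, so $(r-2)\mu(v)\geq 2\binom r3$, which is the assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{packed}}]
Identifying vertices is compatible with switching, since we can switch at all copies of a vertex together. So we may assume that $\sigma$ is minimum. By Lemma \ref{double} there is a double packing, and hence a strand system.

Suppose that the link of a vertex $v$ is disconnected in some strand system. Split $v$ into two vertices, one taking the edges in one component of the link and the other taking the remaining edges. Every strand survives. As each strand crosses every transversal cut, these cuts still have at least $k$ edges. Every tight cut survives as well: put both new vertices on the side that contained $v$. By Lemma \ref{open}, the new signed graph is critically $k$-frustrated.

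Each split increases the number of vertices, keeps the edge set, and creates no isolated vertex. So after finitely many splits we reach an unsplittable signed graph $(H,\sigma)$. Proposition \ref{local} and Lemma \ref{total} give
\[
\sum_{v\in V(H),\ \deg(v)\geq 3}\deg(v)\,(\deg(v)-1)\leq 3\sum_{v\in V(H)}\mu(v)\leq 12k(k-1),
\]
which proves (1).

Each vertex of odd degree in $G$ has a copy of odd degree in $H$. This degree is not $1$, because links are loopless and $2$-regular. So the copy contributes at least $6$ to the sum on the left, and (2) follows.
\end{proof}

\subsection{Extremal members of $\Sk$ from wiring diagrams}

A \textit{wiring diagram} $W$ consists of $k$ curves, called \textit{wires}, that run monotonically from the left side of a rectangle to the right side. Any two wires meet exactly once and cross there, and different pairs cross on different vertical lines. Wire $i$ starts at $x_i$ and ends at $y_i$, where $x_1,\ldots,x_k$ are listed from top to bottom. The ends then appear on the boundary of the rectangle in the cyclic order $x_1,\ldots,x_k,y_1,\ldots,y_k$.

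Regard $W$ as a plane graph. Draw a small circle around each crossing and erase everything inside it. Each crossing becomes a $4$-cycle, which we call a \textit{square}. For each $i$, merge the pendant edges at $x_i$ and $y_i$ into one negative edge, and make all other edges positive. The result is a cubic signed graph $(G_W,\sigma_W)$ with
\[
|V(G_W)|=4\binom k2=2k(k-1)\qquad\text{and}\qquad |E(G_W)|=3k(k-1).
\]
Its opened graph is the plane graph that we had before the merging.

\begin{proposition}\label{wiring}
If $W$ is a wiring diagram with $k\geq 2$ wires, then $(G_W,\sigma_W)\in\Sk$.
\end{proposition}
\begin{proof}
A wire enters and leaves each of its squares at opposite vertices. It therefore yields two paths, which pass around each of these squares on different sides. These $2k$ paths use every edge twice, so $d(X)\geq k$ for every transversal set $X$.

Next we cover the edges by tight cuts. A vertical line avoiding the squares crosses each wire once, and so defines a tight cut. Such cuts cover all edges outside the squares.

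Now let $c$ be the crossing of wires $i<j$. The vertical line through $c$ cuts the top and bottom edges of the square at $c$, and one edge of each of the other $k-2$ wires. So it defines a tight cut. For the other two edges of the square, take the following curve. It starts at the left side of the rectangle and runs just below wire $i$ until it nears $c$. It passes through $c$, staying between wires $i$ and $j$, and then runs just above wire $i$ to the right side. We may take the other squares small enough to avoid it. The curve crosses every wire exactly once, so the vertices above it form a transversal set. It cuts the left and right edges of the square at $c$, and one edge of each of the other $k-2$ wires. This is again a tight cut.

By Lemma \ref{open}, $(G_W,\sigma_W)$ is critically $k$-frustrated. Finally, view the rectangle as a disk in which each $x_i$ is antipodal to $y_i$, and identify antipodal boundary points. This embeds $G_W$ in $\RP$, and a cycle is essential exactly when it contains an odd number of negative edges. Being cubic and projective, $(G_W,\sigma_W)$ is prime.
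\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $(G,\sigma)\in\Sk$. By Theorem \ref{structure} and Lemma \ref{double}, it is cubic and has no odd-$K_5$ minor. Theorem \ref{packed}(2) gives $|V(G)|\leq 2k(k-1)$, that is, $|E(G)|\leq 3k(k-1)$. Proposition \ref{wiring} shows that the bound is attained.

We turn to the count. By Theorem \ref{structure}, each member of $\Sk$ arises by adding $k$ negative edges to a connected planar graph with $O(k^2)$ edges. There are $2^{O(m)}$ connected planar graphs with at most $m$ edges \cite{Tutte}, so $|\Sk|\leq 2^{O(k^2)}$.

Call two wiring diagrams different if some wire meets the other wires in different orders in the two. Knuth \cite[Section 9]{Knuth} showed that there are $2^{\Omega(k^2)}$ different wiring diagrams. Let $k\geq 4$. Contracting the squares of $G_W$ gives a simple graph, since each wire closes up into a cycle of length $k-1\geq3$ and two crossings have at most one wire in common. The edges outside the squares form a matching, so the squares are the only $4$-cycles of $G_W$.

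Thus the abstract graph $G_W$ determines its squares. It also determines the closed wires, which pass from a vertex of a square to the opposite vertex. To recover $W$, it suffices to give each closed wire its label, its negative edge and its direction. Hence at most $k!\,(2k-2)^k$ different diagrams yield any one graph, and there are $2^{\Omega(k^2)}$ pairwise non-isomorphic graphs $G_W$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{triang}}]
Let $T$ and $G$ be dual $2$-cell embedded graphs in $\RP$. Let the negative edges of $\sigma$ be those dual to a fixed essential cycle of $T$, so that the negative cycles of $G$ are its essential cycles. The cuts of $G$ are dual to the sums modulo $2$ of face boundaries of $T$. Hence the negative edge sets that can be reached by switching are dual to the even subgraphs of $T$ that are nonzero in $H_1(\RP;\mathbb{Z}_2)$. Every essential cycle is such a subgraph, and every such subgraph contains an essential cycle. So minimum signatures correspond to shortest essential cycles of $T$. It follows that $(G,\sigma)$ is critically $k$-frustrated exactly when these cycles have length $k$ and cover $E(T)$.

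If $T$ is a $k$-irreducible triangulation, then $G$ is cubic, and so $(G,\sigma)\in\Sk$. By Euler's formula and Theorem \ref{main},
\[
|V(T)|=\tfrac13|E(G)|+1\leq k^2-k+1.
\]

Conversely, the embedding of $G_W$ in Proposition \ref{wiring} is a $2$-cell embedding, as $G_W$ is connected and has an essential cycle. Let $T$ be its dual. A cycle of length at most $2$ in $T$ would be contractible, since $k\geq 3$. It would give a cut of size at most $2$ in $G_W$, contrary to Theorem \ref{structure}. So $T$ is simple, and it is a $k$-irreducible triangulation with $k^2-k+1$ vertices.
\end{proof}

\subsection{Signed graphs without a double packing}

Let $(G,\sigma)$ be any critically $k$-frustrated signed graph, with $\sigma$ minimum. Strands need not exist, and we replace them by a $2k$-dimensional space of functions. The argument is modelled on the use of tensor products of gammoids by Kratsch and Wahlstr\"om \cite{KW}.

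Let $Q\subseteq V(\hG)$. A \textit{hull} of $Q$ is a set $A$ that minimizes $d(A)$ subject to $A\supseteq Q$ and $A\cap\R=Q\cap\R$.

\begin{lemma}\label{hull}
Let $v\in V(G)$ have odd degree, and let $Y$ be a tight set with $v\notin Y$. Then $Y=Q_1\cup Q_2$ for two sets $Q_1,Q_2$, neither of which has a hull containing $v$.
\end{lemma}
\begin{proof}
By Lemma \ref{open} and Menger's theorem, there are $k$ edge-disjoint paths from $\R\setminus Y$ to $\R\cap Y$. They use every edge of $\partial(Y')$ whenever $Y'$ is tight and has the same terminals as $Y$. Since $\deg(v)$ is odd, some edge $g=vw$ lies on none of them. In particular $w\notin Y$.

Take a tight set $Z$ with $g\in\partial(Z)$, and put $Q_1=Y\cap Z$ and $Q_2=Y\setminus Z$. The complement of $Z$ is also tight, so it suffices to treat $Q_1$.

Let $A$ be any hull of $Q_1$, let $X\in\{Y,Z\}$, and let $m$ be the number of edges between $A\setminus X$ and $X\setminus A$. Then
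\[
d(A)+d(X)=d(A\cap X)+d(A\cup X)+2m.
\]
Here $d(A\cap X)\geq d(A)$ by the definition of a hull. Also $d(A\cup X)\geq k=d(X)$, because $A\cup X$ has the same terminals as $X$. Therefore $A\cap X$ is a hull of $Q_1$, the set $A\cup X$ is tight, and $m=0$.

Suppose that $v\in A$. Then $g\in\partial(A\cap Z)$: this is clear if $v\in Z$, and otherwise it follows from $m=0$ for $X=Z$. Apply the previous paragraph to the hull $A\cap Z$ and $X=Y$. It shows that $Y'=(A\cap Z)\cup Y$ is tight and has the same terminals as $Y$. Both ends of $g$ lie outside $Y$, so $g\in\partial(Y')$. This contradicts the choice of $g$.
\end{proof}

An \textit{arc} is an edge of $\hG$ together with a direction. For a terminal $z$, let $a_z$ be the arc with head $z$. Write $a\to b$ if the head of $a$ is not a terminal and is the tail of $b$.

Given $0<\varepsilon<1$, choose algebraically independent positive reals $t_{ab}$, one for each pair $a\to b$, such that $\sum_b t_{ab}\leq\varepsilon$ for each $a$. Let $\mathcal{F}_\varepsilon$ be the space of real functions $\varphi$ on the arcs such that
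\[
\varphi(a)=\sum_{b:\,a\to b}t_{ab}\,\varphi(b)\qquad\text{whenever the head of $a$ is not a terminal.}
\]
Put $t_{ab}=0$ for all other pairs. The matrix $I-(t_{ab})$ is invertible because $\varepsilon<1$. So the values $\varphi(a_z)$ can be chosen freely and determine $\varphi$, and $\dim\mathcal{F}_\varepsilon=2k$. Part (1) of the next lemma is the classical representation of gammoids \cite{IP,Mason}.

\begin{lemma}\label{space}
\begin{enumerate}
\item Take edge-disjoint paths of positive length that end at terminals, and let $S$ be the set of their last vertices. Then some $\varphi\in\mathcal{F}_\varepsilon$ takes any prescribed values on their first arcs and satisfies $\varphi(a_z)=0$ for all $z\in\R\setminus S$.
\item Let $X\subseteq V(\hG)$, $\varphi\in\mathcal{F}_\varepsilon$ and $C\geq0$. Suppose that $\varphi(a_z)=0$ for all $z\in\R\cap X$, and that $|\varphi|\leq C$ on the arcs leaving $X$. Then $|\varphi|\leq\varepsilon C$ on the arcs with both ends in $X$.
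\end{enumerate}
\end{lemma}
\begin{proof}
(1) Terminals are leaves, so the paths have distinct last vertices. Set $\varphi(a_z)=0$ for $z\notin S$, and consider the linear map from $(\varphi(a_z))_{z\in S}$ to the values on the first arcs. Its determinant is a rational function of the $t_{ab}$ with rational coefficients. Substitute $t_{ab}=1$ for consecutive arcs of the paths and $t_{ab}=0$ otherwise. Then $(t_{ab})$ is nilpotent and the determinant is $\pm1$. So the rational function is not identically zero, and it does not vanish at algebraically independent values.

(2) If $C'$ is the maximum of $|\varphi|$ on the arcs with both ends in $X$, then the defining equations give $C'\leq\varepsilon\max\{C,C'\}$. Hence $C'\leq\varepsilon C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{general}}]
Let $D$ be the set of vertices of odd degree in $G$. For each $v\in D$, use Lemma \ref{open} to choose a tight set $Y_v$ with $v\notin Y_v$ and an arc $a_v^0$ from $v$ into $Y_v$. Write $Y_v=Q_1\cup Q_2$ as in Lemma \ref{hull}.

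Let $j\in\{1,2\}$ and let $A$ be a hull of $Q_j$. Contract $A$ to a vertex $s$, or add a new vertex $s$ if $A$ is empty, and add an edge $sv$. No hull of $Q_j$ contains $v$, so every cut separating $s$ from $\R\setminus A$ now has at least $d(A)+1$ edges. By Menger's theorem, $\hG$ contains $d(A)+1$ edge-disjoint paths ending in $\R\setminus A$, whose first arcs are the arcs leaving $A$ and one arc $a_v^j$ with tail $v$.

By Lemma \ref{space}(1), there is $\varphi_v^j\in\mathcal{F}_{1/2}$ with $\varphi_v^j(a_v^j)=1$ that vanishes on the arcs leaving $A$ and on all $a_z$ with $z\in\R\cap A$. By Lemma \ref{space}(2), it vanishes on every arc with tail in $A$, and so on every arc with tail in $Q_j$.

Let $C$ bound the absolute values of all the functions $\varphi_v^1,\varphi_v^2$. Only now choose $\varepsilon\in(0,1)$, so that $\varepsilon C^2|D|<1$. Take $k$ edge-disjoint paths from $\R\setminus Y_v$ to $\R\cap Y_v$. Each crosses $\partial(Y_v)$ once; keep the part that begins with the crossing arc. By Lemma \ref{space}(1), there is $\varphi_v^0\in\mathcal{F}_\varepsilon$ with $\varphi_v^0(a_v^0)=1$ that vanishes on the other arcs entering $Y_v$ and on all $a_z$ with $z\in\R\setminus Y_v$. Lemma \ref{space}(2), applied to the complement of $Y_v$, shows that $|\varphi_v^0|\leq\varepsilon$ on every arc other than $a_v^0$ whose tail is outside $Y_v$.

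Define a $D\times D$ matrix $M$ by
\[
M_{vu}=\varphi_v^0(a_u^0)\,\varphi_v^1(a_u^1)\,\varphi_v^2(a_u^2).
\]
Then $M_{vv}=1$. If $u\in Y_v$, then one of the last two factors vanishes. If $u\notin Y_v$ and $u\neq v$, then $|M_{vu}|\leq\varepsilon C^2$. So $M$ is strictly diagonally dominant, and its rank is $|D|$. On the other hand, $M$ is the entrywise product of three matrices of rank at most $2k$. Hence $|D|\leq(2k)^3$.
\end{proof}

\end{document}
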